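\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title[Radius of convergence for the Heun equation]
{The Heun equation and the radius of convergence of the perturbation for the $BC_1$ Inozemtsev model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the radius of convergence $\rho_m$ of the perturbation series for the $m$-th eigenvalue of the $BC_1$ Inozemtsev model. The quantity $2m(1-\rho_m)$ tends to a constant given by the critical values of explicit polynomials. This constant vanishes exactly in the finite-gap cases, where $1-\rho_m=(N\log m+O(1))/(4m^2)$ with an explicit integer $N$.
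\end{abstract}

\maketitle

\section{Introduction}

The $BC_1$ Inozemtsev model is a one-particle quantum system of Calogero-Moser-Sutherland type \cite{OP}, and its eigenvalue equation is the general Heun equation written with elliptic functions \cite{OS}. The Hamiltonian depends on four coupling constants $l_0,\dots,l_3$ and on the nome $q=e^{\pi\ii\tau}$. At $q=0$ it is diagonalized by Jacobi polynomials, and perturbation theory produces a power series $E_m(q)$ for the $m$-th eigenvalue.

Takemura \cite[Theorem 5.1]{Tak1} showed by the Bethe Ansatz that this series has a positive radius of convergence $\rho_m$ when $l_0,l_1\in\Z_{\ge0}$ and $l_2=l_3=0$. In \cite{Tak2} he extended this to real coupling constants with $l_0,l_1\ge0$ by Kato-Rellich theory. A routine quantitative version of that argument gives $\rho_m\ge1-O(m^{-1/2})$. In \cite{Tak3} he found numerically, for six eigenvalues of the Lam\'e operator with $l_0=1$, that $\rho_m<1$, and he related this to branch points of the kind studied by Bender and Wu \cite{BW}.

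Related expansions are treated in \cite{Vol,ADM}. More recently, a positive radius of convergence was obtained for the accessory parameter of the Lam\'e equation from conformal blocks \cite{DGP}, and convergence in the whole unit disc was proved for the associated instanton sums with generic parameters, before the classical limit is taken \cite{LeF}. To our knowledge the true size of $1-\rho_m$ has not been determined for any non-trivial coupling constants.

In this paper we determine it asymptotically for all coupling constants allowed in \cite{Tak2}. Theorem \ref{thm:gen} states that
\[
 \rho_m=1-\frac{\gamma+o(1)}{2m}\qquad(m\to\infty),
\]
where $\gamma$ is defined in (\ref{gamma}) by the critical values of a recursively defined family of polynomials. We have $\gamma>0$ unless the $l_j$ are all integers, or all in $\Z+\frac12$ with odd sum. In these two cases Theorem \ref{thm:fg} gives
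\[
 \rho_m=1-\frac{N\log m+O(1)}{4m^2},
\]
with the integer $N$ defined in (\ref{N}). In the setting of \cite{Tak1} we have $N=l_0+l_1$.

The proofs use the monodromy along all periods at once, because near $|q|=1$ the shortest period is no longer $1$. The recursion for the traces goes back to Fricke. Its organization along the Farey tree is familiar from Kleinian groups \cite{Bow,KS,EMS}. The high energy estimate is a Liouville-Green estimate \cite{Olv}. In the finite-gap case we use the solutions constructed in \cite{Tak1}, and the branch points turn out to be governed by Kepler's equation. The square-root behavior near a gap that enters there is classical for Hill's equation; see \cite{GMS} for its role in instanton expansions.

The paper has the following plan. Section \ref{sec:ham} fixes the notation and introduces the trace polynomials. Section \ref{sec:asy} contains two asymptotic formulae for the monodromy. General coupling constants are treated in section \ref{sec:gen} and the finite-gap case in section \ref{sec:fg}. Section \ref{sec:com} contains comments, and the appendix lists the classical formulae that we use.

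\section{The Hamiltonian of the $BC_1$ Inozemtsev system and its monodromy}\label{sec:ham}

\subsection{Eigenvalues and change of periods}
Let $\wp$ have periods $(1,\tau)$, and put $y=\Im\tau>0$, $q=e^{\pi\ii\tau}$ and $(\omega_0,\dots,\omega_3)=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$. We write $q^\sigma$ for $e^{\pi\ii\tau\sigma}$. The Hamiltonian is
\[
 H=-\frac{d^2}{dx^2}+\sum_{j=0}^3l_j(l_j+1)\wp(x+\omega_j),
\]
where $l_0,l_1\ge0$ and $l_2,l_3$ are real. Since $l_j\mapsto-1-l_j$ does not change $H$, we take $l_2,l_3\ge-\frac12$. Put
\[
 \theta_j=l_j+\tfrac12,\qquad L=\sum_j l_j(l_j+1),\qquad c_m=2m+l_0+l_1+2 .
\]
The letter $C$ denotes constants that do not depend on $m$ or $\tau$. By (\ref{wp}), the equation $Hf=Ef$ reads
\begin{equation}\label{eq}
 \frac{d^2f}{dx^2}+(k^2-U)f=0,\qquad k^2=E+2\eta_1L,\qquad U(x)=\sum_{j\in\Z}u_j\Big(x-\frac{j\tau}2\Big).
\end{equation}
Here $u_j$ is the potential (\ref{trig}) with $(l,l')=(l_0,l_1)$ for even $j$ and $(l,l')=(l_3,l_2)$ for odd $j$. We call the terms of this sum \emph{rows}.

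Let $D(k^2,q)$ be the Wronskian of the two solutions on $(0,\frac12)$ that are asymptotic to $x^{l_0+1}$ at $0$ and to $(\frac12-x)^{l_1+1}$ at $\frac12$. It is holomorphic on $\C\times\{|q|<1\}$. At $q=0$ its zeros are simple and equal to $\pi^2c_m^2$, $m\ge0$. Let $k_m^2(q)$ be the zero that continues $\pi^2c_m^2$, and let $E_m(q)$ be the corresponding value of $E$. This is the eigenvalue of \cite[Theorem 5.1]{Tak1}, and its Taylor series is the perturbation series.

Let $\rho_m\le1$ be the radius of the largest disc about $0$, inside the unit disc, on which $E_m$ is holomorphic. If $\rho_m<1$, it is the radius of convergence. The eigenfunction, normalized at $x=0$, is holomorphic in $q$ on the same disc.

Let $\omega=b\tau+a$ be a primitive period, that is, $\gcd(a,b)=1$. Complete it to a basis $(\omega,\omega')$ with $\tau'=\omega'/\omega$ in the upper half-plane. The substitution $x=\omega x'$ turns (\ref{eq}) into an equation of the same form with $l_1,l_2,l_3$ permuted. We call it the \emph{primed equation}. By Legendre's relation (\ref{leg}), its parameters satisfy
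\begin{equation}\label{prime}
 k'^2=\omega^2k^2-2\pi\ii Lb\omega,\qquad y'=\frac y{|\omega|^2},\qquad \frac1\omega=\alpha-b\tau'\quad(\alpha\in\Z).
\end{equation}
Let $\Delta_\omega=\Delta_{-\omega}$ be the trace of the monodromy for the shift $x'\mapsto x'+1$ in the strip $0<\Im x'<y'/2$. Statements below that concern only these traces hold for arbitrary real $l_j$, so they apply to primed equations.

\subsection{Trace polynomials}
Put $\nu_j=e^{\pi\ii\theta_j}$ and $t_j=2\cos\pi\theta_j$. If $\omega/2\equiv\omega_j$ modulo periods and $\{j,j',j''\}=\{1,2,3\}$, put $J_\omega=t_0t_j+t_{j'}t_{j''}$. We define polynomials $P_\omega(s)=P_{-\omega}(s)$ by
\begin{gather}
 P_1=2\cos\pi c_0,\qquad P_\tau=s,\qquad P_{\tau+1}=e^{-\pi\ii c_0}s-\frac{t_2}{\nu_0}-\frac{t_3}{\nu_1},\label{init}\\
 P_{\omega'+\omega}+P_{\omega'-\omega}=P_\omega P_{\omega'}-J_{\omega+\omega'}\quad\text{for every basis }(\omega,\omega').\label{rec}
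\end{gather}
Since the dual graph of the Farey triangulation is a tree, this determines every $P_{b\tau+a}$ uniquely. It depends on $(a,b)$ but not on $\tau$.

\begin{prop}\label{prop:P}
(i) If $D(k^2,q)=0$, then $\Delta_\omega=P_\omega(\Delta_\tau)$ for every primitive $\omega$.

(ii) For $b\ge1$ the leading term of $P_{b\tau+a}$ is $e^{-\pi\ii c_0a}s^b$. The mean of its roots is bounded when $a/b$ is bounded.
\end{prop}
\begin{proof}
Consider the solutions in the parallelogram with vertices $\omega_0,\dots,\omega_3$. Let $\ii M_j$ be the operator $f(x)\mapsto f(2\omega_j-x)$, where $f$ is continued by a counterclockwise half-turn about $\omega_j$. Then $\det M_j=1$, $\tr M_j=t_j$ and $M_3M_2M_1M_0=1$. The product of two half-turns is a shift, so
\[
 \Delta_1=-\tr M_1M_0,\quad \Delta_\tau=-\tr M_2M_1,\quad \Delta_{\tau+1}=-\tr M_2M_0,\quad \Delta_{\tau-1}=-\tr M_3M_1 .
\]
The identity $\tr X\tr Y=\tr XY+\tr XY^{-1}$ gives Fricke's relation
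\[
 \Delta_{\tau+1}+\Delta_{\tau-1}=\Delta_1\Delta_\tau-t_0t_2-t_1t_3 .
\]
Applied to primed equations, it shows that the traces satisfy (\ref{rec}).

If $D=0$, the eigenfunction is a common eigenvector of $M_0$ and $M_1$ with eigenvalues $\nu_0$ and $\nu_1$. Since $-\nu_0\nu_1=e^{\pi\ii c_0}$, we get $\Delta_1=2\cos\pi c_0$. Also $(M_1-\nu_1)(M_0-\nu_0^{-1})=0$. Multiplying by $M_2$ and taking the trace gives the third relation in (\ref{init}). This proves (i).

The case $b=1$ of (ii) follows from (\ref{init}) and (\ref{rec}). If $b\ge2$, write the period as a sum of Farey neighbors with $b_1,b_2\ge1$. Since $|b_1-b_2|\le b-2$, (\ref{rec}) shows that leading coefficients multiply and sums of roots add. The mean of the roots is therefore a convex combination of the roots of $P_{\tau+a_0}$ and $P_{\tau+a_0+1}$, where $a_0=\lfloor a/b\rfloor$.
\end{proof}

Let $\lambda(P)$ be a root of $\lambda+\lambda^{-1}=P$ with $|\lambda|\ge1$. Define
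\begin{equation}\label{gamma}
 \gamma=\sup\Big\{\frac1b\log|\lambda(P)|\;:\;b\ge2,\ \gcd(a,b)=1,\ P\text{ a critical value of }P_{b\tau+a}\Big\}.
\end{equation}
We say that the coupling constants are of \emph{finite-gap type} if they are all integers, or if they all lie in $\Z+\frac12$ and their sum is odd.

\begin{prop}\label{prop:pos}
If the coupling constants are not of finite-gap type, then $\gamma>0$.
\end{prop}
\begin{proof}
Suppose that $\gamma=0$, so that all critical values lie in $[-2,2]$. Put $p_j=P_{j\tau+1}$ and $s=2\cos\vartheta$. Solving the linear recursion (\ref{rec}) in $j$ gives
\[
 p_j=B_j+v(\vartheta)e^{\ii j\vartheta}+v(-\vartheta)e^{-\ii j\vartheta},\qquad B_{j+2}=B_j,\qquad B_0=\frac{sJ_{\tau+1}+2J_1}{s^2-4}.
\]
Here $v$ is holomorphic off $\pi\Z$, and $v\not\equiv0$ because $\deg p_j=j$. Put $F(\vartheta)=v(\vartheta)v(-\vartheta)$, and fix $\vartheta\in(0,\pi)$ with $F(\vartheta)\neq0$. Along a sequence of even $j$, the function $p_j(2\cos(\vartheta+z/j))$ tends to $B_0+v_1e^{\ii z}+v_2e^{-\ii z}$ with $v_1v_2=F$. By Hurwitz's theorem the critical values $B_0\pm2\sqrt F$ of this limit lie in $[-2,2]$. Hence $B_0$ and $F$ are bounded on $(0,\pi)$.

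Boundedness of $B_0$ gives $J_1=J_{\tau+1}=0$. Then $B_j=0$ and
\[
 F=\frac{p_1^2-sp_0p_1+p_0^2}{4-s^2}.
\]
Boundedness of $F$ gives $p_1(\pm2)=\pm p_0$. By (\ref{init}) this means $\nu_0\nu_1=\pm1$ and $\nu_1t_2+\nu_0t_3=0$. Thus $|t_0|=|t_1|$ and $|t_2|=|t_3|$, and $J_1=0$ shows that all four $|t_j|$ are equal.

If they vanish, all $l_j$ are integers. Otherwise $\nu_1/\nu_0=-t_3/t_2=\pm1$, so $\nu_0^2=\pm1$, and $t_0\ne0$ forces $\nu_0^2=1$. Then all $\theta_j$ are integers, and $t_0t_1=-t_2t_3$ says that their sum is odd.
\end{proof}

\section{Asymptotics of the monodromy}\label{sec:asy}

\subsection{High energy limit}
\begin{lemma}\label{lem:LG}
There is $C$ such that, whenever $|k|y\ge C$,
\[
 |\Delta_1-2\cos k|\le C(|k|y)^{-2}e^{|\Im k|}.
\]
\end{lemma}
\begin{proof}
We work over one period of the line $\Im x=y/4$. A row at distance $d$ from this line has mean zero. Its supremum and total variation are $O(d^{-2})$, and its $L^2$ norm is $O(d^{-3/2})$. Summing over $d=|2j-1|y/4$ gives
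\begin{equation}\label{norms}
 \int U\,dx=0,\qquad \sup|U|+\int\Big|\frac{dU}{dx}\Big|\,dx\le \frac C{y^2},\qquad \int|U|^2dx\le\frac C{y^3}.
\end{equation}

We claim that $|\int_IU\,dx|\le C/y$ for every segment $I$ of this line of length at most $1$. For $y\ge1$ this follows from (\ref{norms}). For $y<1$, let $\delta=b\tau+a$ be a shortest period with $b\ge0$. Then $|\delta|\ge\max(b,1)y$ and $y'\ge\sqrt3/2$. By (\ref{prime}),
\[
 U(x)=\delta^{-2}U'(x/\delta)+2\pi\ii Lb/\delta,
\]
where $U'$ is the primed potential. Each row of $U'$ has a primitive which is a combination of a tangent and a cotangent, and which tends exponentially to a constant on either side of the row. The segment crosses at most $2b+1$ of these rows, and its endpoints are at distance at least $y/4$ from the poles. So the integral is $O((b+1)/|\delta|+1/y)=O(1/y)$, as claimed.

Put $p=k\sqrt{1-U/k^2}$, $f=f_++f_-$ and $df/dx=\ii p(f_+-f_-)$. Then
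\[
 \frac{df_\pm}{dx}=\pm\ii pf_\pm\mp\frac1{2p}\frac{dp}{dx}(f_+-f_-).
\]
By (\ref{norms}), the last coefficient has $L^1$ norm $O((|k|y)^{-2})$. Moreover
\[
 \int_I(p-k)\,dx=-\frac1{2k}\int_IU\,dx+O((|k|y)^{-3}).
\]
This is bounded for every $I$, and it is $O((|k|y)^{-3})$ over a full period. Variation of constants and Gronwall's inequality finish the proof.
\end{proof}

\begin{prop}\label{prop:unif}
There are $K>0$ and $r\in(0,\frac12)$ with the following property for every $m\ge0$. If $\pi c_my\ge K$, then $D$ has exactly one zero in $|k-\pi c_m|\le2r$, counted with multiplicity, and it satisfies $|k-\pi c_m|<r$. In particular $\rho_m\ge e^{-K/c_m}$.
\end{prop}
\begin{proof}
Choose $r$ such that $\cos k\ne\cos\pi c_0$ for $0<|k-\pi c_0|\le2r$. At a zero of $D$ we have $\Delta_1=2\cos\pi c_0$. By Lemma \ref{lem:LG}, if $K$ is large, there is no zero with $r\le|k-\pi c_m|\le2r$ for $|q|\le e^{-K/c_m}$. The number of zeros inside this annulus is then independent of $q$, and it is $1$ at $q=0$.
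\end{proof}

\subsection{Trigonometric limit}
Let $\mathcal T$ be the quotient of gamma functions in (\ref{T}).

\begin{lemma}\label{lem:cusp}
Let $\sigma$ lie in a compact subset of $\C\setminus\Z$ and let $|q|$ be small. The equation $\Delta_1=2\cos\pi\sigma$ has a unique solution $k^2=\pi^2\sigma^2+O(q)$ near $\pi^2\sigma^2$. At this solution, for all $j\in\Z$,
\begin{equation}\label{twist}
 \Delta_{\tau+2j}=e^{-2\pi\ii j\sigma}q^{-\sigma}A(\sigma,q)+e^{2\pi\ii j\sigma}q^{\sigma}A(-\sigma,q)+B(\sigma,q).
\end{equation}
The functions $A$ and $B$ are holomorphic, also at $q=0$, and
\[
 A(\sigma,0)=\mathcal T(\sigma;\theta_0,\theta_1)\,\mathcal T(\sigma;\theta_3,\theta_2).
\]
If all $l_j$ are integers, the solution with multiplier $e^{\pi\ii\sigma}$ for the period $1$ has multiplier $q^\sigma/A(\sigma,q)$ for the period $\tau$.
\end{lemma}
\begin{proof}
The trace $\Delta_1$ is holomorphic at $q=0$, where it equals $2\cos k$. This gives the first assertion.

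In the strip $0<\Im x<y/2$, the potential $U$ is a power series in $X=e^{2\pi\ii x}$ and $Y=q/X$ without constant term. Let $\Pi$ be the projection onto the monomials $(XY)^j$, and let $\partial=X\partial_X-Y\partial_Y$. The function $\psi_\sigma=e^{\pi\ii\sigma x}F(X,Y)$ solves (\ref{eq}) if
\[
 \Pi F=1,\qquad 4\pi^2\partial(\partial+\sigma)F=(\Pi(UF)-U)F,\qquad k^2=\pi^2\sigma^2+\Pi(UF).
\]
Consider the Banach algebra of power series that converge absolutely on $|X|,|Y|\le r_0$. The operator $\partial(\partial+\sigma)$ has a bounded inverse on $\ker\Pi$, and $\|U\|\to0$ as $r_0\to0$. So for small $r_0$ the contraction principle gives a solution $F$, holomorphic in $\sigma$.

In the adjacent strips below and above, use the bases $\psi_{\mp\sigma}(-x)$ and $\psi_{\mp\sigma}(\tau-x)$. They correspond to each other under the shift by $\tau$. Connect the three bases through the segments $(0,\frac12)$ and $\frac\tau2+(0,\frac12)$. Near the first segment the solutions and the equation are holomorphic at $q=0$. The same holds near the second one, in the variable $x-\tau/2$, after the factors $q^{\pm\sigma/2}$ are removed. Hence the monodromy for the shift by $-\tau$ is conjugate to $\mathsf D\mathsf C_2\mathsf D\mathsf C_1$, where $\mathsf D=\operatorname{diag}(q^{-\sigma/2},q^{\sigma/2})$ and $\mathsf C_1,\mathsf C_2$ are holomorphic at $q=0$.

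At $q=0$ the matrices $\mathsf C_1,\mathsf C_2$ are the connection matrices of single rows. By (\ref{conn}) their diagonal entries are the values of $\mathcal T$ at $\pm\sigma$. Taking the trace gives (\ref{twist}) for $j=0$. Replacing $\tau$ by $\tau+2j$ does not change the equation, which gives the general case.

For integer $l_j$ all solutions are meromorphic \cite[Proposition 3.4]{Tak1}. The connections then preserve the multiplier for the period $1$, so $\mathsf C_1$ and $\mathsf C_2$ are diagonal. This gives the last assertion.
\end{proof}

\section{The radius of convergence for general coupling constants}\label{sec:gen}

\begin{thm}\label{thm:gen}
Let $l_0,l_1\ge0$ and let $l_2,l_3$ be real. Then $\gamma$ is finite and
\[
 \lim_{m\to\infty}c_m\log\frac1{\rho_m}=\gamma .
\]
\end{thm}

We write $c=c_m$ and use $\log(1/|q|)=\pi y$.

\subsection{Critical values produce singularities}
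Suppose that $c\log(1/\rho_m)\le\beta$ along a sequence of $m$. We show that $\gamma\le\beta$. By Proposition \ref{prop:unif}, this also gives $\gamma\le K$.

Fix a primitive $\omega=b\tau+a$ with $b\ge2$, and use $\kappa=c\omega$ as the variable. Then $k_m^2$ is holomorphic on the half-plane $\Im\kappa>b\beta/\pi$. On the real $x$-axis we have $u_0\ge0$ and $|U-u_0|\le C/y^2$. Multiplying (\ref{eq}) by $\bar f$ and integrating over $(0,\frac12)$ gives $\Re k_m^2\ge-C/y^2$. So the functions $k_m^2/c^2$ form a normal family. They tend to $\pi^2$ for large $\Im\kappa$ by Proposition \ref{prop:unif}, and hence locally uniformly on the whole half-plane.

By (\ref{prime}), $k'^2\to\pi^2\kappa^2$ and $y'\to\infty$. Lemma \ref{lem:LG} and Proposition \ref{prop:P} give $P_\omega(\Delta_\tau)=\Delta_\omega\to2\cos\pi\kappa$. A subsequence of $\Delta_\tau$ therefore converges to a holomorphic function $s(\kappa)$ with
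\[
 P_\omega(s(\kappa))=2\cos\pi\kappa\qquad(\Im\kappa>b\beta/\pi).
\]
Differentiation shows that $s(\kappa)$ is a simple root of this equation. For large $\Im\kappa$ it is asymptotic to a constant times $e^{-\pi\ii\kappa/b}$, so the functions $s(\kappa+2j)$, $0\le j<b$, are distinct. Distinct holomorphic families of simple roots cannot meet. Thus all $b$ roots are simple throughout the half-plane, and $P_\omega$ has no critical value with $|\lambda|>e^{b\beta}$. Hence $\gamma\le\beta$.

\subsection{Continuation of the eigenvalue}
Let $\omega=b\tau+a$ with $b\ge1$. The set $\Omega_\omega=\{s:|\lambda(P_\omega(s))|>e^{b\gamma}\}$ contains no critical point, and it is connected by the maximum principle. So there is a conformal map $\Phi_\omega$ of $\Omega_\omega$ onto $\{|w|>e^\gamma\}$ with
\begin{equation}\label{bot}
 \lambda(P_\omega(s))=e^{-\pi\ii c_0a}\Phi_\omega(s)^b,\qquad \Phi_\omega(s)\sim s\quad(s\to\infty).
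\end{equation}
Let $\Psi_\omega$ be its inverse. The constant term of $\Psi_\omega$ at infinity is the mean of the roots of $P_\omega$. By Proposition \ref{prop:P} and the area theorem, the $\Psi_\omega$ with bounded $a/b$ form a normal family with univalent limits.

Suppose that $c\log(1/\rho_m)\to\beta>\gamma$ along a sequence of $m$. We derive a contradiction, passing to subsequences freely. Let $\tau_m$, with $|\Re\tau_m|\le1$, correspond to a singular point of $E_m$ on its circle of convergence. Fix $\beta_1\in(\gamma,\beta)$ and put
\[
 \tau=\Re\tau_m+\frac z{\pi c},\qquad \mathcal R=\{z:|\Re z|<1,\ \beta_1<\Im z<K+2\}.
\]
For large $m$ the point $\tau_m$ lies in $\mathcal R$. Let $z_*=\ii(K+1)$, and let $k_*$ be the zero over $z_*$ given by Proposition \ref{prop:unif}. We consider paths in $\{(z,k):z\in\mathcal R,\ D=0\}$ that start at $(z_*,k_*)$.

\begin{lemma}\label{lem:path}
For large $m$ in a subsequence, $|k-\pi c|\le c$ on every such path. If the path ends over $z_*$, its final value of $k$ is $k_*+o(1)$, uniformly in the path.
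\end{lemma}
\begin{proof}
Put $s=\Delta_\tau$. Let $\delta=b\tau+a$ be a shortest period at $\tau_m$. Then $\delta\to0$, and we may take $b\ge1$. Below, ``const'' denotes a quantity that may depend on $m$ but does not vary along paths.

\smallskip
\emph{Case 1: $c|\delta|\to\infty$ at $\tau_m$.}
Complete $\delta$ to a reduced basis $(\delta,\delta')$, with $\delta'=b'\tau+a'$ and $b'\ge1$. At $\tau_m$ we have $|\delta||\delta'|\asymp y\asymp1/c$, $by\le|\delta|$, $b'y\le|\delta'|$ and $b\delta'-b'\delta=\pm1$. Consequently, uniformly on $\mathcal R$,
\begin{equation}\label{sizes}
 \delta,\delta'\to0,\qquad b|\delta'|+b'|\delta|=O(1),\qquad bb'=O(c),\qquad bb'\to\infty .
\end{equation}
Fix a small $\epsilon>0$, and follow a path as long as $|k-\pi c|\le\epsilon bb'$. Let $\omega$ be $\delta$ or $\delta'$, and let $b_\omega$ be $b$ or $b'$ accordingly. From (\ref{prime}) and (\ref{sizes}),
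\[
 k'=k\omega-\frac{\pi\ii Lb_\omega}k+O(|\omega|^2),\qquad \frac{\Im k'}{b_\omega}=\Im z+O(\epsilon)+o(1),\qquad |k'|y'\asymp\frac1{|\omega|}.
\]
Lemma \ref{lem:LG} gives $\lambda(P_\omega(s))=e^{-\ii k'}(1+O(|\omega|^2))$. So $s\in\Omega_\omega$, and with continuous logarithms
\begin{equation}\label{two}
 \log\Phi_\omega(s)=-\frac{\ii k\omega}{b_\omega}-\frac{\pi L}k+\text{const}+O\Big(\frac{|\omega|^2}{b_\omega}\Big),
\end{equation}
where the constant is purely imaginary.

We may assume that $\Psi_\delta\to\Psi$ and $\Psi_{\delta'}\to\tilde\Psi$. Apply (\ref{two}) to the branch $k_m=\pi c+O(1)$ over $\Im z>K$. In the limit we get $\Psi(\chi e^{-\ii z})=\tilde\Psi(\tilde\chi e^{-\ii z})$ on an open set, with $|\chi|=|\tilde\chi|=1$. Both maps are asymptotic to $w$ at infinity, so $\Psi=\tilde\Psi$. Therefore
\[
 h(v)=\log\big(e^{-v}\Phi_{\delta'}(\Psi_\delta(e^v))\big)
\]
tends to $0$, together with its derivative, uniformly on closed vertical strips of finite width in $\Re v>\gamma$.

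If $\epsilon$ is small, $v=\log\Phi_\delta(s)$ stays in a fixed such strip along the path. Subtract the two relations (\ref{two}) and multiply by $bb'$. The error $b'|\delta|^2+b|\delta'|^2$ tends to $0$, so
\begin{equation}\label{kh}
 k=\pm\ii\,bb'h(v)+\text{const}+o(1).
\end{equation}
Hence $|k-\pi c|=o(bb')$, and the path never reaches $|k-\pi c|=\epsilon bb'$. This proves the first assertion.

If the path ends over $z_*$, then (\ref{two}) and (\ref{sizes}) give $bb'|v-v_*|\le C|k-k_*|+o(1)$, where $v_*$ is the initial value of $v$. By (\ref{kh}), $|k-k_*|\le o(1)|k-k_*|+o(1)$. This proves the second assertion.

\smallskip
\emph{Case 2: $c|\delta|$ is bounded at $\tau_m$.}
Then $a$ and $b$ are bounded, and we may take them fixed. Fix $\delta'$ such that $(\delta,\delta')$ is a positively oriented basis, and use the primed equation for this basis. Here $y'\asymp c$. The variable $\kappa=c\delta$ ranges in a fixed compact subset of the half-plane $\Im\kappa>b\gamma/\pi$.

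Follow a path as long as $|k-\pi c|\le\sqrt c$. Then $k'^2=\pi^2\kappa^2+o(1)$, so Lemma \ref{lem:cusp} applies with some $\sigma=\kappa+o(1)$. From $P_\delta(s)=2\cos\pi\sigma$ and (\ref{bot}) we get
\[
 s=\Psi_\delta(\chi e^{-\pi\ii\sigma/b}),\qquad \chi^b=e^{\pi\ii c_0a}.
\]
The constant $\chi$ takes finitely many values, so we may take it independent of $m$.

The left side of (\ref{twist}) is now $P_{\delta'+2j\delta}(s)$. Solving the three equations with $j=0,\pm1$, we obtain
\[
 q'^{\mp\sigma}A(\pm\sigma,q')=V_\pm(\sigma),
\]
where $V_\pm$ are holomorphic on $\Im\sigma>b\gamma/\pi$ and independent of $m$. Let $m\to\infty$ on the branch $k_m$ over $\Im z>K$. This gives $V_+V_-=A(\sigma,0)A(-\sigma,0)$ on an open set, and hence on the half-plane. By (\ref{T}) this product has no non-real zeros. So $\log(V_+(\sigma)/A(\sigma,0))$ is single-valued, and along the path
\[
 -\pi\ii\tau'\sigma=\log\frac{V_+(\sigma)}{A(\sigma,0)}+\text{const}+o(1).
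\]
By (\ref{prime}),
\[
 k=\frac{\pi\sigma}\delta+\frac{\ii Lb}\sigma+o(1),\qquad \frac\sigma\delta=\alpha\sigma-b\tau'\sigma,
\]
with $\alpha$ fixed. Thus $k=F(\kappa)+\text{const}+o(1)$ for a holomorphic function $F$ independent of $m$. So $k-k_*$ is bounded, the path never reaches $|k-\pi c|=\sqrt c$, and both assertions follow.
\end{proof}

By the lemma, the component of $\{D=0\}$ over $\mathcal R$ that contains $(z_*,k_*)$ is bounded. It is therefore a finite branched covering of $\mathcal R$. By the lemma and Proposition \ref{prop:unif}, its fiber over $z_*$ is one simple zero. So the covering has degree one, and it continues $k_m$ holomorphically across $\tau_m$. This contradiction completes the proof of Theorem \ref{thm:gen}. \qed

\section{The finite-gap case}\label{sec:fg}

Let the coupling constants be of finite-gap type. For $\{j,j',j''\}=\{1,2,3\}$ and $n\ge1$, let $\mu_n^{(j)}$ count how many of the four integers $|\theta_0\pm\theta_j|$, $|\theta_{j'}\pm\theta_{j''}|$ lie in $\{n+1,n+3,n+5,\dots\}$. Put
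\begin{equation}\label{N}
 N=\max_{j,n}\ n\mu_n^{(j)} .
\end{equation}
Then $N\ge1$ unless all $l_j$ vanish, in which case $E_m$ is constant.

\begin{thm}\label{thm:fg}
If the coupling constants are of finite-gap type and not all zero, then
\[
 \log\frac1{\rho_m}=\frac{N\log m+O(1)}{4m^2}\qquad(m\to\infty).
\]
\end{thm}

\subsection{Multipliers of the Bethe vectors}
Until the end of the proof of Proposition \ref{prop:low}, all $l_j$ are non-negative integers. Put $\mu_n=\mu_n^{(1)}$ and $S=\{n\ge1:\mu_n>0\}$. By (\ref{T}),
\[
 A(\sigma,0)=\prod_{n\in S}\Big(\frac{\sigma-n}{\sigma+n}\Big)^{\mu_n}.
\]
We say that $(\sigma,\tilde\sigma)$ are \emph{exponents} at $k^2$ if some solution has multipliers $e^{\pi\ii\sigma}$ and $e^{\pi\ii\tilde\sigma}$ for the periods $1$ and $\tau$.

\begin{prop}\label{prop:bloch}
There are constants $R,C,y_0$ with the following properties.

(i) For $y\ge\frac12$ and $|\sigma|\ge R$ there are holomorphic functions $k=\pi\sigma+O(1/\sigma)$ and $\phi=O(1/\sigma)$ of $(\sigma,\tau)$ such that $(\sigma,\tau\sigma+\phi)$ are exponents at $k^2$. The estimates are uniform in $\tau$.

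(ii) For $y\ge y_0$, the functions $k^2$ and
\[
 \phi_1=\phi-\frac\ii\pi\sum_{n\in S}\mu_n\log\frac{\sigma-n}{\sigma+n}
\]
extend holomorphically to the set where $|\sigma\pm n|>C|q|^{n/\mu_n}$ for all $n\in S$. Here the logarithms vanish at infinity. The function $\phi_1$ is odd in $\sigma$ and uniformly bounded.

(iii) Let $n\in S$, $\mu=\mu_n$ and $y\ge y_0$. There are a holomorphic coordinate $\xi=k/\pi-n+O(q)$ near $k=\pi n$, a holomorphic function $G(\tau)=q^{n/\mu}(G_0+o(1))$ as $y\to\infty$ with $G_0\ne0$, a uniformly bounded holomorphic function $g(\xi,\tau)$, and an integer $j$, such that for $\xi=2G\cos\vartheta$ with $|\xi|<\frac15$ the numbers
\begin{equation}\label{chart}
 \sigma=n+2\ii G\sin\vartheta,\qquad \tilde\sigma=j-\frac{\mu\vartheta}\pi+(\tau+g)(\sigma-n)
\end{equation}
are exponents.
\end{prop}
\begin{proof}
(i) The shifts by $1$ and $\tau$ commute. A solution that is doubly periodic up to signs exists only if $E$ is an eigenvalue of $H$ on the finite-dimensional space of \cite[Theorem 3.1]{Tak1}. On that space $H$ acts by a matrix whose entries are polynomials in $\wp(\omega_1),\wp(\omega_2),\wp(\omega_3)$. So there is $R_0$ such that for $y\ge\frac12$ and $|k|>R_0$ the shifts have two distinct, mutually inverse pairs of joint eigenvalues. These are locally holomorphic in $(k,\tau)$.

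By \cite[Propositions 3.5 and 3.7]{Tak1}, the functions $\sqrt\Xi\exp(\pm\ii\int\sqrt Q\,dx/\Xi)$ are solutions. Here $\Xi$ is elliptic in $x$ and monic in $E$, and $Q(E)$ is monic of degree $2\deg_E\Xi+1$. Hence for each $\tau$ the multipliers of one solution are $e^{\pi\ii\sigma_\omega}$, where $\sigma_\omega$ is additive in $\omega$, odd in $k$, and
\begin{equation}\label{canon}
 \sigma_\omega-k\omega/\pi\ \text{ is holomorphic for }R_0<|k|\le\infty\text{ and vanishes at }\infty .
\end{equation}
Any other continuous determination on a circle differs from this one by a sign and an even integer, and these are detected by the Laurent coefficients. So $\sigma_\omega$ is also holomorphic in $\tau$.

Put $\sigma=\sigma_1$ and $\phi=\sigma_\tau-\tau\sigma_1$. The functions $\sigma-k/\pi$ and $\phi$ vanish at infinity and are invariant under $\tau\mapsto\tau+2$. By compactness and the Schwarz lemma, it suffices to bound them as $q\to0$ on one large circle $|k|\in\pi(\Z+\frac12)$. There Lemma \ref{lem:cusp} and the same comparison of Laurent coefficients give $\sigma=k/\pi+O(q)$ and $e^{-\pi\ii\phi}=A(\sigma,q)$. Since $\phi$ has mean zero on the circle, it is bounded. Inverting $k\mapsto\sigma$ proves (i).

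(ii), (iii) On the part of $|\sigma|\le R+1$ at distance at least $\frac16$ from $\Z$, Lemma \ref{lem:cusp} gives the extension
\[
 \phi_1=\frac\ii\pi\log\frac{A(\sigma,q)}{A(\sigma,0)}=O(q).
\]
It agrees with the function from (i), because both are odd. It remains to treat neighborhoods of the integers $n$ with $0\le n\le R+1$.

Near $\sigma=0$, the quantity $\sigma^2$ is a holomorphic function of $\Delta_1$, and it is a local coordinate in $k^2$. The multiplier $\mathfrak m$ for the period $\tau$ is holomorphic for $\sigma\ne0$, and $\mathfrak m^{\pm1}$ are bounded near $\sigma=0$. So $A=q^\sigma/\mathfrak m$ extends holomorphically without zeros, and the maximum principle bounds $\phi_1$.

Let $n\ge1$. Then $(\sigma-n)^2$ is a holomorphic function of $(k,q)$, equal to $(k/\pi-n)^2$ at $q=0$. By the Morse lemma with a parameter,
\[
 (\sigma-n)^2=\xi^2-4G^2,
\]
where $\xi$ is as stated and $G^2=O(q)$ is holomorphic in $q$. If $G=0$ for some $q$, then on the branch $\sigma-n=\xi$ the function $A$ extends without zeros, as before. Its winding number on a circle about $n$ is $\mu_n$, so $\mu_n=0$.

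Suppose that $G\ne0$, and write $\mu=\mu_n$. Put $\sigma-n=G(w-w^{-1})$ and $\xi=G(w+w^{-1})$ on the annulus $|Gw^{\pm1}|\le\frac14$. The multiplier $\mathfrak m(w)$ is holomorphic and has no zeros, its singularities at $w=\pm1$ being removable. It satisfies $\mathfrak m(1/w)=1/\mathfrak m(w)$. On the outer circle,
\begin{equation}\label{outer}
 \mathfrak m\,q^{n-\sigma}w^\mu=q^nG^{-\mu}\cdot\frac{(Gw)^\mu}{A(\sigma,q)} .
\end{equation}
As $q\to0$, the last factor tends to $(\sigma-n)^\mu/A(\sigma,0)$, which is holomorphic and has no zeros in the disc $|\sigma-n|\le\frac14$.

The left side of (\ref{outer}) thus has winding number zero, and it is inverted by $w\mapsto1/w$. So it has the form $\pm\exp(\pi\ii(\sigma-n)g(\xi))$ with $g$ holomorphic. The exponent has mean zero on the circle. Taking the mean of the logarithm of (\ref{outer}) gives
\[
 G^\mu=\pm q^n(K_n+o(1)),\qquad K_n=\lim_{\sigma\to n}\frac{(\sigma-n)^\mu}{A(\sigma,0)}\ne0 .
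\]
It also shows that $g$ is bounded on the circle, and hence in the disc.

For $\mu=0$ this relation is impossible when $q$ is small. So $G=0$ exactly when $n\notin S$, and then $\phi_1$ extends over the disc and is bounded there. For $n\in S$ we obtain (iii) with $w=e^{\ii\vartheta}$. Finally, if $|\sigma-n|\ge C|G|$, then
\[
 Gw=(\sigma-n)\big(1+O(G^2/(\sigma-n)^2)\big)
\]
is holomorphic in $\sigma$. So $A/(\sigma-n)^\mu$ has a bounded single-valued logarithm there, which proves (ii).
\end{proof}

For a large integer $c$, let $E^{(c)}$ be the value of $E$ given by $\sigma=c$ in (i). It is a holomorphic function of $q$ near $0$. For $y\ge\frac12$ it is the only solution of $\Delta_1^2=4$ with $|k-\pi c|<1$.

\subsection{Continuation of the eigenvalue}
\begin{prop}\label{prop:up}
There is $K_0$ such that, for all large integers $c$, the function $E^{(c)}$ is holomorphic on the half-plane $\mathcal H=\{\tau:\pi c^2y>N\log c+K_0\}$.
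\end{prop}
\begin{proof}
For $\tau\in\mathcal H$, let $\delta=b\tau+a$ be a shortest period with $b\ge0$. We apply Proposition \ref{prop:bloch} to the primed equation. Thus $\mu_n$ now means $\mu_n^{(j)}$, where $\omega_j\equiv\delta/2$. Put $T=\pi y'$ and $\epsilon=b|\delta|$. Since $by\le|\delta|$, we have $\epsilon\le\pi/T$. By (\ref{prime}), the exponent for the original period $1$ is $\alpha\sigma-b(\tau'\sigma+\phi)=\sigma/\delta-b\phi$. It equals $c$ when
\begin{equation}\label{fix}
 \sigma=c\delta+b\delta\,\phi(\sigma,\tau').
\end{equation}

Fix a large $R_1$. Where $c|\delta|>R_1$, Rouch\'e's theorem gives a unique solution with $|\sigma-c\delta|<1$. The resulting $E$ does not depend on the choice of reduced basis. Indeed, the normalization (\ref{canon}) at $E=\infty$ does not depend on it, and the exponent for the period $1$ is injective in $\sqrt E$ when $|\delta^2E|$ is large. We obtain a holomorphic function on this open set, equal to $E^{(c)}$ for large $y$.

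The rest of $\mathcal H$ is covered by the convex sets
\[
 \mathcal H_\delta=\{\tau\in\mathcal H:c|b\tau+a|<2R_1\},\qquad b\ge1 .
\]
On them $T\ge\pi c^2y/(4R_1^2)$, which tends to infinity with $c$. So they are disjoint and $\delta$ is the shortest period on $\mathcal H_\delta$. Also $\epsilon\to0$ and $b\le|\delta|/y=o(c)$. The part of $\mathcal H_\delta$ where $c|\delta|>R_1$ is connected. By the monodromy theorem, it suffices to continue the solution of (\ref{fix}) along every path in $\mathcal H_\delta$ that starts at $c\delta=\frac32\ii R_1$. If that point is not in $\mathcal H$, then $\mathcal H_\delta$ is already covered.

Fix a large $K_1$ and put $r_n=K_1\max(\epsilon,e^{-nT/\mu_n})$. Define
\[
 \mathcal D=\{\sigma:\Im\sigma>0,\ |\sigma\pm n|>r_n\text{ for all }n\in S\}.
\]
On the closure of $\mathcal D$, Proposition \ref{prop:bloch}(ii) and Cauchy's estimates give $|\phi|\le C\log(1/\epsilon)$ and $|b\delta\,\partial_\sigma\phi|\le\frac12$. So the solution can be continued as long as it does not reach $\partial\mathcal D$, and meanwhile
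\begin{equation}\label{close}
 |\sigma-c\delta|\le C\epsilon\log(1/\epsilon).
\end{equation}
Divide (\ref{fix}) by $\delta$ and take imaginary parts. Since $\Im(1/\delta)=-bT/\pi$, we get
\begin{equation}\label{im}
 |T\Re\sigma+\pi\Im\phi(\sigma)|\le\pi|\Im\sigma|/\epsilon .
\end{equation}
We show that the boundary is not reached. As (\ref{im}) is invariant under $\sigma\mapsto-\sigma$, we need only consider $\Re\sigma\ge0$.

Suppose first that $\sigma$ is real. The value $\sigma=0$ would give $c=-b\phi(0)=o(c)$. If $\sigma>0$ is at distance at least $\frac14$ from $S$, then $|\Im\phi|\le C\sigma$, which contradicts (\ref{im}) because $T$ is large. If $x=|\sigma-n|\in[r_n,\frac14]$ with $n\in S$, then
\[
 T\sigma+\pi\Im\phi\ge T(n-x)+\mu_n\log x-C .
\]
The right side is concave in $x$. For large $K_1$ and $c$ it is positive at $x=K_1e^{-nT/\mu_n}$ and at $x=\frac14$. This again contradicts (\ref{im}).

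Suppose next that $|\sigma-n|=r_n$. We claim that
\[
 nT\le\mu_n\log(1/\epsilon)+C .
\]
If $e^{-nT/\mu_n}\ge\epsilon$, this is immediate. Otherwise $r_n=K_1\epsilon$, and it follows from (\ref{im}) and $T\epsilon\le\pi$. In both cases $Tr_n$ and $T\epsilon\log(1/\epsilon)$ are bounded. Using (\ref{close}) and $\epsilon\ge|\delta|\ge1/(2c)$, we find
\[
 \pi c^2y=|c\delta|^2T\le n^2T+C\le n\mu_n\log(1/\epsilon)+C\le N\log c+C .
\]
The last constant does not depend on $K_0$. Choosing $K_0$ larger than it excludes this case too.
\end{proof}

\subsection{Kepler's equation and the singularities}
\begin{prop}\label{prop:low}
Let $N\ge1$. There is $K_2$ such that, for all large integers $c$, the function $E^{(c)}$ does not extend holomorphically to $\pi c^2y>N\log c-K_2$.
\end{prop}
\begin{proof}
Suppose that along a sequence $c\to\infty$ it extends to $\pi c^2y>N\log c-K_c$, with $K_c\to\infty$. Choose $\delta=b\tau+a$ among $\tau$, $\tau+1$ and $2\tau+1$, and choose $n$, such that $n\mu=N$ with $\mu=\mu_n$ for the primed equation. Replacing $\delta'$ by $\delta'+2\delta$ changes $\alpha$ by $2b$ and preserves the primed coupling constants. So we can arrange that $\alpha=c/n+O(1)$.

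Introduce the variable $v$ by $\tau'=\frac{\ii\mu}{\pi n}\log c+v$. Locally uniformly in $v\in\C$,
\[
 \frac1\delta=\frac cn+O(\log c),\qquad q'^{\,n/\mu}=\frac{e^{\pi\ii nv/\mu}}c,\qquad \pi c^2y=N\log c+\pi n^2\Im v+o(1).
\]
Thus $E^{(c)}$ is holomorphic on any given disc in the $v$-plane once $c$ is large.

Fix $v_*$ with $\pi n^2\Im v_*>K_0+1$. At $v_*$, the proof of Proposition \ref{prop:up} gives $\sigma\in\mathcal D$ and $\sigma\to n$. Write $\sigma$ in the form (\ref{chart}) with $|\Re\vartheta|\le\pi$. Change $j$ by an even integer so that $\tilde\sigma=\tau'\sigma+\phi$. Then $j$ is bounded, because $\Re\tau'$ and $\Re\phi$ are bounded. The relation $\alpha\sigma-b\tilde\sigma=c$ becomes Kepler's equation
\begin{equation}\label{kep}
 \vartheta-\vartheta_0=\mathcal E\sin\vartheta,
\end{equation}
where
\[
 \vartheta_0=\frac{\pi(c-\alpha n+bj)}{b\mu},\qquad \mathcal E=-\frac{2\pi\ii G}{b\mu}\Big(\frac1\delta-bg\Big).
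\]
The number $\vartheta_0$ takes finitely many values, and we may assume that it is fixed. Uniformly for $|\xi|<\frac15$ and bounded $v$,
\[
 \mathcal E=\mathcal E_\infty(v)(1+o(1)),\qquad \mathcal E_\infty(v)=\mathcal E_0e^{\pi\ii nv/\mu},\qquad\mathcal E_0\ne0 .
\]
At $v_*$, equation (\ref{kep}) and $|\Re\vartheta|\le\pi$ show that $\vartheta$ is bounded. Moreover $|\sin\vartheta|\ge r_n/|2G|$ is bounded away from $0$ there.

Continue $\vartheta$ along segments from $v_*$ within a fixed disc, as long as $|\xi|<\frac15$. Equation (\ref{kep}) persists, since $\Delta_1=\pm2$ makes $\alpha\sigma-b\tilde\sigma$ a continuous integer-valued function. On an arc where $|\vartheta-\vartheta_0|$ exceeds a large constant, $|\sin\vartheta|$ is large, so $\vartheta$ stays in the upper or in the lower half-plane. Taking logarithms in (\ref{kep}) shows that $\log(\vartheta-\vartheta_0)\pm\ii\vartheta$ changes by a bounded amount on this arc, for the appropriate sign. Hence $\vartheta$ is bounded independently of $c$. In particular $\xi=O(G)\to0$, and the restriction on $\xi$ is never violated.

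It follows that the holomorphic functions $\xi/(2G)=\cos\vartheta$ are locally bounded in $v$. A subsequence converges to an entire function $X(v)$. For every $v$ there is $\vartheta$ with
\[
 \cos\vartheta=X(v),\qquad \vartheta-\vartheta_0=\mathcal E_\infty(v)\sin\vartheta ,
\]
and $X(v_*)\ne\pm1$. Note that $\sin\vartheta=0$ forces $\vartheta=\vartheta_0$.

If $\vartheta_0\notin\pi\Z$, then $X$ omits $\pm1$. If $\vartheta_0\in\pi\Z$, then the entire function $\mathcal E_\infty^2(1-X^2)=(\vartheta-\vartheta_0)^2$ omits $\pi^2$ and $4\pi^2$. In either case the function in question is constant by Picard's theorem. Then $\vartheta$ ranges in a countable set on which $\sin\vartheta\ne0$. So $\mathcal E_\infty$ takes only countably many values, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
For integer coupling constants, Proposition \ref{prop:unif} shows that $E_m=E^{(c_m)}$ for large $m$. Propositions \ref{prop:up} and \ref{prop:low} then give $c_m^2\log(1/\rho_m)=N\log c_m+O(1)$, which is the assertion.

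For the half-integer case we use the following theorem of Takemura \cite{Tak4}. If $\tilde l_j=\frac12(l_0+l_1+l_2+l_3)-l_j$, then the equations with coupling constants $(l_j)$ and $(\tilde l_j)$ have, at the same $E$, the same trace of the monodromy for the shift by a basic period. In our case the $\tilde l_j$ are integers, which we may make non-negative by $\tilde l_j\mapsto-1-\tilde l_j$. The map $\theta_j\mapsto\frac12(\theta_0+\dots+\theta_3)-\theta_j$ preserves $L$ and all $\mu_n^{(j)}$. Since $c_m$ is an integer, $E_m$ solves $\Delta_1^2=4$ with $|k-\pi c_m|<1$. So it equals $E^{(c_m)}$ for the coupling constants $\tilde l_j$, and the same two propositions apply.
\end{proof}

\begin{cor}
(i) We have $\gamma=0$ if and only if the coupling constants are of finite-gap type.

(ii) Let $l_0,l_1\in\Z_{\ge0}$, $l_0+l_1\ge1$ and $l_2=l_3=0$. The radius of convergence of $E_m$ in the variable $p=q^2$ of \cite{Tak1} is
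\[
 1-\frac{(l_0+l_1)\log m+O(1)}{2m^2}.
\]
\end{cor}
\begin{proof}
Part (i) follows from Proposition \ref{prop:pos} and Theorems \ref{thm:gen} and \ref{thm:fg}. In case (ii) we have $\mu_n^{(1)}\le1$, and the largest $n$ with $\mu_n^{(1)}=1$ is $l_0+l_1$. For $j=2,3$, the number $\mu_n^{(j)}$ counts how many of $l_0,l_1$ are at least $n$, so $n\mu_n^{(j)}\le l_0+l_1$. Hence $N=l_0+l_1$.
\end{proof}

\section{Comments}\label{sec:com}
\subsection{}
Each polynomial $P_{b\tau+a}$ gives an explicit lower bound for $\gamma$. For the Lam\'e equation with $l_0=\frac12$ and $l_1=l_2=l_3=0$, we find $P_{4\tau+1}=-\ii s^4+2\ii s^2$, which has the critical value $\ii$. So $\gamma\ge\frac14\log\frac{1+\sqrt5}2$. We do not have a closed formula for the supremum (\ref{gamma}) in general.

\subsection{}
The bound $\rho_m\ge e^{-K/c_m}$ holds for every $m$, but the existence of a singularity in the unit disc is proved only for large $m$. Some restriction is necessary. If $l_2+l_3=l_0+l_1+2$, the ground state is quasi-exactly solvable and $E_0$ is linear in the values $\wp(\omega_j)$ (see \cite{Tak2}), so $\rho_0=1$. We have not evaluated the bounded term in Theorem \ref{thm:fg}. Nor do we settle the conjecture in \cite{Tak3} that the Lam\'e eigenvalues of the same periodicity are all analytic continuations of one another.

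\appendix
\section{}
Let $\zeta$ be the Weierstrass zeta function for the periods $(1,\tau)$, and put $\eta_1=\zeta(1/2)$. The function $\eta_1$ is holomorphic in $|q|<1$, and
\begin{gather}
 \wp(x)+2\eta_1=\sum_{j\in\Z}\frac{\pi^2}{\sin^2\pi(x+j\tau)},\label{wp}\\
 \zeta(x+b\tau+a)-\zeta(x)=2\eta_1(b\tau+a)-2\pi\ii b .\label{leg}
\end{gather}

Consider the trigonometric potential
\begin{equation}\label{trig}
 u(x)=\frac{\pi^2l(l+1)}{\sin^2\pi x}+\frac{\pi^2l'(l'+1)}{\cos^2\pi x}.
\end{equation}
For $\sigma\notin\Z$, let $\chi_\sigma=e^{\pi\ii\sigma x}(1+O(e^{2\pi\ii x}))$ be the Floquet solution of $d^2f/dx^2+(\pi^2\sigma^2-u)f=0$ in the upper half-plane. The equation is hypergeometric in the variable $\sin^2\pi x$. By Gauss's connection formula (compare \cite{KhS}), the continuation of $\chi_\sigma$ through $(0,\frac12)$ is
\begin{equation}\label{conn}
 \chi_\sigma(x)=\mathcal T(\sigma;l+\tfrac12,l'+\tfrac12)\,\chi_{-\sigma}(-x)+\text{const}\cdot\chi_\sigma(-x),
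\end{equation}
where
\begin{equation}\label{T}
 \mathcal T(\sigma;\theta,\theta')=\frac{\Gamma(\frac\sigma2)\,\Gamma(\frac{\sigma+1}2)^2\,\Gamma(\frac\sigma2+1)}{\prod_{\pm,\pm}\Gamma\big(\frac{\sigma+1\pm\theta\pm\theta'}2\big)} .
\end{equation}
For real $\theta,\theta'$ this function has no non-real zeros or poles. For integers $l,l'$ it is the product of $(\sigma-n)/(\sigma+n)$ over the integers $n\ge1$ such that $|\theta+\theta'|-n$ or $|\theta-\theta'|-n$ is positive and odd.

\end{document}
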